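\documentclass[10pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MM}{M}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{A short proof of effective length rigidity for arithmetic hyperbolic manifolds}
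\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Linowitz, McReynolds, Pollack and Thompson bounded, in terms of volume, how much of the length set (resp., complex length set) is needed to determine the commensurability class of a compact arithmetic hyperbolic 2--manifold (resp., 3--manifold). We give a short proof of their theorem which uses no analytic number theory and no volume formula. The proof also replaces their superexponential bounds by a polynomial in the volume. Its main point is that every trace is congruent, modulo a given prime power, to the trace of a short geodesic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{An inverse problem}

The \textbf{length set} of a compact hyperbolic manifold consists of the lengths of its primitive closed geodesics, without multiplicities. In dimension three one can also record the angle of rotation about each geodesic, which gives the \textbf{complex length set}. The examples of Vign\'eras \cite{Vigneras} and Sunada \cite{Sunada} show that these sets need not determine the manifold. For arithmetic manifolds, however, Reid \cite{Reid} showed that the length set in dimension two, and the complex length set in dimension three, determine the commensurability class. This was later extended to real lengths in dimension three by Chinburg--Hamilton--Long--Reid \cite{CHLR}, and to many other locally symmetric spaces by Prasad--Rapinchuk \cite{PR}.

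\textbf{Question.} \textsl{For arithmetic manifolds of volume less than $V$, up to what length must the geodesics be known in order to determine the commensurability class?}

Linowitz--McReynolds--Pollack--Thompson \cite[Thm 1.1]{LMPT} proved that it is enough to go up to
\begin{equation}\label{eq:old}
c_1e^{c_2\log(V)V^{130}} \ \text{ in dimension two,} \qquad c_3e^{\left(\log(V)^{\log(V)}\right)} \ \text{ in dimension three,}
\end{equation}
where $c_1,c_2,c_3$ are absolute and effectively computable. They first construct a quadratic field that distinguishes two quaternion algebras, and then realize it by a geodesic. Their argument relies on effective forms of the Chebotarev and Grunwald--Wang theorems, estimates for regulators, class numbers and heights of units, the Chinburg--Friedman embedding theorem, Borel's volume formula, and Gelander's rank--volume inequality.

\subsection{Main result: Effective rigidity}

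We prove the following without any of those results. Our conventions, which are those of \cite{LMPT}, are recalled in \S\ref{sec:background}.

\begin{thm}\label{thm:main}
There is an absolute, effectively computable constant $C$ with the following property. Let $V\geq 2$, and let $M_1,M_2$ be compact arithmetic hyperbolic 2--manifolds (resp., 3--manifolds) of volume less than $V$. If their primitive closed geodesics of length less than $V^C$ give the same set of lengths (resp., complex lengths), then $M_1$ and $M_2$ are commensurable.
\end{thm}

This implies \cite[Thm 1.1]{LMPT} in both dimensions; the constants in \eqref{eq:old} are given at the end of \S\ref{sec:proof}. We do not treat the other theorems of \cite{LMPT}. The bound $V^C$ cannot be lowered to $o(\log V)$, since principal congruence covers have logarithmic systole growth \cite{KSV}.

We now outline the proof. As in \cite{Reid}, one shows that $M_1,M_2$ have the same trace field and then that their quaternion algebras $B_1,B_2$ ramify at the same primes. The group $\pi_1(M_1)$ has generators of polynomially bounded displacement. By linear algebra, short words in these generators already give the whole trace field. Next, suppose that a prime $\pp$ ramifies in $B_2$ but not in $B_1$. Strong approximation supplies an element of $\pi_1(M_1)$, of unknown length, that is diagonalizable at $\pp$. By Hensel's lemma, this property is visible from its trace modulo a small power of $\pp$. We may therefore replace the element by a short word having the same image in a finite quotient. The resulting geodesic cannot be matched in $M_2$, because $B_2$ is a division algebra at $\pp$. No quadratic field has to be chosen in advance, and no unit has to be embedded in an order.

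\subsection{Main tools}

Apart from the basic theory of quaternion algebras and arithmetic lattices, we use only strong approximation and the fact that an arithmetic lattice normalizes an Eichler order. All of the estimates are proved here. Several of them have precedents.

Proposition \ref{prop:degree} bounds the degree of the trace field and the norms of the ramified primes. Such bounds are known consequences of volume formulas; see \cite[Lemma 4.3]{CF}, \cite[\S 3]{BGLS} and \cite[Lemma 4.1]{LMPT}. We instead take the norm of an algebraic integer that is small at every ramified real place. This idea comes from the proof by Chen--Hurtado--Lee \cite{CHL} of Breuillard's height gap theorem \cite{Breuillard}, whose relevance to arithmetic manifolds was shown in \cite{FHR}. In place of their almost laws, we use an explicit product of commutator traces. We estimate it by applying Hadamard's inequality to a Vandermonde determinant, a device familiar from work on Lehmer's problem \cite{CS}.

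Lemma \ref{lem:two} adapts the usual argument for the existence of a thick point. In Lemma \ref{lem:generators} we pass from traces to an injectivity radius and then to generators, as Chu--Li \cite{CL} do for Fuchsian groups; ball packing takes the place of their spectral gap. Finally, selecting group elements by open $\pp$--adic conditions is the method by which Prasad--Rapinchuk \cite{PR0} construct generic elements. Proposition \ref{prop:split} is a quantitative instance of it.

\subsection{Layout}

Section \ref{sec:background} states the classical facts that we need. Section \ref{sec:algebraic} bounds the arithmetic invariants of a manifold, and \S\ref{sec:geometric} produces the short geodesics. Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}.

\section{Background}\label{sec:background}

\paragraph*{\textbf{Notation}}

\begin{itemize}
\item $(F,\HH)$ is $(\R,\HH^2)$ or $(\C,\HH^3)$, and $G=\PSL(2,F)$. A matrix $x\in\GL(2,F)$ \textbf{represents} $\gamma\in G$ if the two have the same image in $\PGL(2,F)$.
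\item $k$ is a number field of degree $n$ with ring of integers $\calO_k$. A finite prime $\pp$ has norm $\abs{\pp}$, completion $k_\pp$, valuation ring $\calO_\pp$, and normalized valuation $v$.
\item $B/k$ is a quaternion algebra with reduced trace $\tr$, reduced norm $\nr$, and set of ramified places $\Ram(B)$. A subscript $\pp$ denotes completion, and a superscript $1$ denotes the elements of reduced norm one.
\item Constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute and effectively computable. Since $V\geq 2$ throughout, constant factors can be absorbed into $V^{O(1)}$.
\end{itemize}

\subsection{Algebraic}

The following facts can be found in \cite[Ch 2, 6, 7]{MR} and \cite{Voight}. The set $\Ram(B)$ determines $B$ up to $k$--isomorphism. If $\pp\in\Ram(B)$ is finite, then $B_\pp$ is a division algebra. In this case its elements of integral norm form a ring, those with norm in $\pp\calO_\pp$ form an ideal of this ring, and the quotient is a finite field.

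An \textbf{Eichler order} $\calE\subset B$ is an intersection of two maximal orders. For finite $\pp\notin\Ram(B)$, one can identify $B_\pp$ with $\MM(2,k_\pp)$ so that $\calE_\pp$ contains all diagonal matrices over $\calO_\pp$. We need strong approximation in the following form (see \cite[\S 7.7]{MR} or \cite[Ch 28]{Voight}).

\begin{thm}[Eichler, Kneser]\label{thm:SA}
If $B$ is unramified at some archimedean place, then $\calE^1$ is dense in $\calE_\pp^1$ for every finite prime $\pp$.
\end{thm}

\subsection{Geometric}

A compact hyperbolic manifold is a quotient $M=\Gamma\backslash\HH$ by a torsion-free cocompact lattice $\Gamma<G$. Each $\gamma\neq 1$ in $\Gamma$ preserves a unique geodesic, its \textbf{axis}, so elements with different axes do not commute. It has a length $\ell_0(\gamma)=\min_{p\in\HH}d_\HH(p,\gamma p)$ and a complex length $\ell(\gamma)=\ell_0(\gamma)+i\theta(\gamma)$, where $\theta(\gamma)$ is the rotation angle (zero in dimension two). We put $\ell(1)=\ell_0(1)=0$. For $\gamma\in G$ represented by $x$, define
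\[ t(\gamma)=\frac{\tr(x)^2}{\det(x)}-2. \]
This is the trace of the determinant one matrix $x^2/\det(x)$, which represents $\gamma^2$. For $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:cosh}
t(\gamma)=2\cosh\ell(\gamma).
\end{equation}

Suppose that $M$ is arithmetic. Its \textbf{invariant trace field} is the number field
\[ k=\Q(t(\gamma):\gamma\in\Gamma)\subset F, \]
and its \textbf{invariant quaternion algebra} is a division algebra $B\subset\MM(2,F)$ over $k$. The inclusion $k\subset F$ gives an archimedean place with completion $F$, at which $B$ is unramified. All other archimedean places are real and ramified in $B$, and there are at least $n-2$ of them. Two arithmetic manifolds with the same subfield $k\subset F$ and $k$--isomorphic algebras are commensurable. For these facts see \cite[Ch 3, 8]{MR} and \cite[\S 2]{NR}. We also use the following (see \cite{Borel} or \cite[\S 11.4]{MR}).

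\begin{thm}[Borel]\label{thm:Borel}
There is an Eichler order $\calE\subset B$ such that $\Gamma$ is contained in the cocompact lattice
\[ \Lambda=\{\gamma\in G:\gamma \text{ is represented by some } x\in B^\times \text{ with } x\calE x^{-1}=\calE\}. \]
\end{thm}

Conjugation $y\mapsto xyx^{-1}$ defines a representation $\Ad\colon\Lambda\to\GL_k(B)$ that preserves $\calE$. Its trace is $\tr(x)\tr(x^{-1})$, so
\begin{equation}\label{eq:Ad}
\tr\Ad(\gamma)=t(\gamma)+2\qquad(\gamma\in\Lambda).
\end{equation}
In particular $t(\Lambda)\subset\calO_k$. At a ramified real place $\sigma$, the element $x$ becomes a Hamilton quaternion, and hence $\sigma(t(\gamma))\in[-2,2]$.

In the next two sections, $M$ is a compact arithmetic manifold of volume less than $V$, and $\Gamma,k,n,B,\calE,\Lambda$ are as above.

\section{Main tools: Algebraic bounds}\label{sec:algebraic}

We bound $n$ and the ramified primes using a single pair of elements of $\Gamma$.

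\begin{lem}\label{lem:two}
There are nontrivial $\gamma,\eta\in\Gamma$ with different axes, and a point of $\HH$ that each of them moves a distance $O(\log V)$.
\end{lem}

\begin{proof}
Choose $R=O(\log V)$ so that a ball of radius $R/2$ in $\HH$ has volume greater than $V$. For a geodesic $A$, let $U_A$ be the open set of points moved less than $R$ by some nontrivial element of $\Gamma$ with axis $A$. No ball of radius $R/2$ embeds in $M$, so the sets $U_A$ cover $\HH$. If they were pairwise disjoint, then by connectedness exactly one would be non-empty. Since $\Gamma$ permutes them, it would preserve a geodesic, contrary to cocompactness. Hence two of the sets meet.
\end{proof}

\begin{prop}\label{prop:degree}
We have $2^n\leq V^{O(1)}$, and $\abs{\pp}\leq V^{O(1)}$ for every finite $\pp\in\Ram(B)$.
\end{prop}

\begin{proof}
Take $\gamma,\eta$ from Lemma \ref{lem:two}, and let $a,b\in B^1$ represent $\gamma^2,\eta^2$. For $1\leq r\leq 7$ put
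\[ \delta_r=\nr(a^rb^r-b^ra^r)=2-\tr[a^r,b^r],\qquad\text{and let}\qquad \delta=\prod_{0\leq i<j\leq 7}\delta_{j-i}. \]
The commutator $[a^r,b^r]\in B^1$ represents an element $\omega\in\Gamma$ with $\ell_0(\omega)=O(\log V)$, and its trace has square $t(\omega)+2$. Thus $\delta_r\in\calO_k$, and $\abs{\delta_r}\leq V^{O(1)}$ by \eqref{eq:cosh}. We have $\delta_r\neq 0$ because $a^r,b^r$ do not commute and $B$ is a division algebra. If $\pp\in\Ram(B)$ is finite, then $a^r,b^r$ commute in the residue field of $B_\pp$, so $\delta_r\in\pp$.

Let $\sigma$ be a ramified real place. There $a,b$ become unit quaternions $\cos\alpha+\mathbf{u}\sin\alpha$ and $\cos\beta+\mathbf{v}\sin\beta$, with $\mathbf{u},\mathbf{v}$ pure of norm one. Therefore
\[ \abs{\sigma(\delta_r)}=\sin^2(r\alpha)\sin^2(r\beta)\abs{\mathbf{u}\mathbf{v}-\mathbf{v}\mathbf{u}}^2\leq 4\sin^2(r\alpha)\sin^2(r\beta). \]
With $z=e^{2\alpha\sqrt{-1}}$, Hadamard's inequality for the Vandermonde matrix of $1,z,\dots,z^7$ gives
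\[ \prod_{0\leq i<j\leq 7}2\abs{\sin((j-i)\alpha)}=\prod_{0\leq i<j\leq 7}\abs{z^j-z^i}\leq 8^4=2^{12}. \]
There are $28$ factors, so the product of the sines has absolute value at most $2^{-16}$. The same holds for $\beta$, whence $\abs{\sigma(\delta)}\leq 4^{28}\cdot 2^{-32}\cdot 2^{-32}=2^{-8}$. Multiplying over the archimedean places, we obtain
\[ 1\leq\abs{\Norm_{k/\Q}(\delta)}\leq V^{O(1)}\,2^{-8(n-2)}. \]
This bounds $2^n$. It also bounds the norm of every prime dividing $\delta$.
\end{proof}

\section{Main tools: Short geodesics}\label{sec:geometric}

\subsection{Generators}

For $S\subset\Gamma$, we write $S^j$ for the set of products of $j$ elements of $S$.

\begin{lem}\label{lem:generators}
We have $[\Lambda:\Gamma]\leq V^{O(1)}$. Moreover, $\Gamma$ has a symmetric generating set $S$ containing $1$ such that $\ell_0(\gamma)\leq jV^{O(1)}$ for all $j\geq 1$ and $\gamma\in S^j$.
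\end{lem}

\begin{proof}
Let $\gamma\in\Lambda$ be nontrivial. A cocompact lattice has no parabolic elements, so $t(\gamma)-2$ is a nonzero element of $\calO_k$. It has absolute value at most $4$ at each ramified real place. Taking its norm gives $\abs{t(\gamma)-2}\geq 4^{-n}$.

View $G$ as the oriented frame bundle of $\HH$, with its standard left-invariant Riemannian metric $d$. The projection $G\to\HH$ does not increase distances, and $\Gamma\backslash G$ has volume $O(V)$. The function $t$ is smooth, conjugation invariant, and equal to $2$ at the identity. Hence there is $\epsilon\in(0,1)$ with $\epsilon\gg 4^{-n}$ such that
\[ d(g,\gamma g)=d(1,g^{-1}\gamma g)\geq 2\epsilon\qquad(g\in G,\ 1\neq\gamma\in\Lambda). \]
By Proposition \ref{prop:degree}, $\epsilon^{-1}\leq V^{O(1)}$. Every open $\epsilon$--ball of $G$ embeds in $\Lambda\backslash G$, and so also in $\Gamma\backslash G$. It has volume $\gg\epsilon^6$, as $\dim G\leq 6$. Comparing the volumes of the two quotients gives $[\Lambda:\Gamma]\ll V\epsilon^{-6}$.

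Let $D$ be the diameter of $\Gamma\backslash G$. A minimizing path of length $D$ contains the centers of at least $D/(2\epsilon)$ disjoint $\epsilon$--balls, so $D\ll V\epsilon^{-5}$. The set $S=\{\gamma\in\Gamma:d(1,\gamma)\leq 3D\}$ generates $\Gamma$. Indeed, one can divide a path from $1$ to any element of $\Gamma$ into steps of length at most $D$, and move each division point a distance at most $D$ into $\Gamma$. Finally, $\ell_0(\gamma)\leq d(1,\gamma)\leq 3Dj$ for $\gamma\in S^j$.
\end{proof}

\subsection{Traces of short geodesics}

\begin{lem}\label{lem:traces}
\mbox{}
\begin{enumerate}
\item The field $k$ is generated by the numbers $t(\gamma)$ with $\gamma\in\Gamma$ and $\ell_0(\gamma)\leq V^{O(1)}$.
\item For each $\gamma_0\in\Gamma$ and each prime power $\pp^m$, there is $\gamma\in\Gamma$ with
\[ t(\gamma)\equiv t(\gamma_0)\pmod{\pp^m}\qquad\text{and}\qquad \ell_0(\gamma)\leq V^{O(1)}\abs{\pp}^{16m}. \]
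\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be as in Lemma \ref{lem:generators}.

(1) The $\Q$--spans of the sets $\Ad(S^j)$ form an increasing chain in $\End_k(B)$, which has dimension $16n$ over $\Q$. Once two consecutive spans agree, they are stable under multiplication by $\Ad(S)$, and so contain $\Ad(\Gamma)$. Thus $\Ad(\Gamma)$ lies in the span of $\Ad(S^{16n})$. By \eqref{eq:Ad}, the set $t(S^{16n})$ generates $k$. The length bound follows from Lemma \ref{lem:generators} and Proposition \ref{prop:degree}.

(2) The action on $\calE/\pp^m\calE\cong(\calO_k/\pp^m)^4$ gives a homomorphism $\rho\colon\Gamma\to\GL(4,\calO_k/\pp^m)$. By \eqref{eq:Ad}, $\rho(\gamma)$ determines $t(\gamma)$ modulo $\pp^m$. The sets $\rho(S^j)$ increase strictly until they fill $\rho(\Gamma)$, which has at most $\abs{\pp}^{16m}$ elements. Hence $\rho(\gamma_0)=\rho(\gamma)$ for some $\gamma\in S^j$ with $j\leq\abs{\pp}^{16m}$.
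\end{proof}

\subsection{Geodesics that split at a given prime}

\begin{prop}\label{prop:split}
For every finite prime $\pp\notin\Ram(B)$, there is $\gamma\in\Gamma$ with $\ell_0(\gamma)\leq(V\abs{\pp})^{O(1)}$ such that $X^2-t(\gamma)X+1$ has two distinct roots in $k_\pp$.
\end{prop}

\begin{proof}
Put $N=[\Lambda:\Gamma]$ and $q=\abs{\pp}$. Let $s$ be the least integer with $q^s>8N$, so that $q^s\leq 8Nq$. The elements of $\calE^1$ that represent elements of $\Gamma$ form a subgroup $H$ of index at most $N$. By Theorem \ref{thm:SA}, its closure $\overline{H}$ has index at most $N$ in $\calE_\pp^1$. Identify $B_\pp$ with $\MM(2,k_\pp)$ so that $\calE_\pp$ contains the integral diagonal matrices. Then
\[ U=\{u\in\calO_\pp^\times:\diag(u,u^{-1})\in\overline{H}\} \]
has index at most $N$ in $\calO_\pp^\times$. It therefore meets at least $(q-1)q^{s-1}/N>4$ residue classes modulo $\pp^s$.

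Extend $v$ to $k_\pp(\sqrt{-1})$. If $v(u^4-1)\geq 4s$, then $v(u-\zeta)\geq s$ for one of the four roots of $\zeta^4=1$. Such $u$ lie in at most four classes modulo $\pp^s$. We may thus choose $u\in U$ with $v(u^4-1)<4s$. Setting $w=u^2$, we have $v(w-w^{-1})<4s$.

Approximating $\diag(u,u^{-1})$ by an element of $H$ gives $\gamma_0\in\Gamma$ with $t(\gamma_0)\equiv w+w^{-1}\pmod{\pp^{8s}}$. By Lemma \ref{lem:traces}(2), the same congruence holds for some $\gamma\in\Gamma$ with
\[ \ell_0(\gamma)\leq V^{O(1)}q^{128s}\leq V^{O(1)}(8Nq)^{128}. \]
This is at most $(Vq)^{O(1)}$ by Lemma \ref{lem:generators}. The polynomial $f(X)=X^2-t(\gamma)X+1$ satisfies
\[ f(w)\equiv 0\qquad\text{and}\qquad f'(w)\equiv w-w^{-1}\pmod{\pp^{8s}}. \]
Hence $v(f(w))\geq 8s>2v(f'(w))$, and Hensel's lemma gives a simple root of $f$ in $k_\pp$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

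\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M_j=\Gamma_j\backslash\HH$, with invariant trace field $k_j\subset F$ and invariant quaternion algebra $B_j$. Take $C$ large in terms of the implied constants above. Each nontrivial element of $\Gamma_1$ is a positive power of a primitive element, which is no longer than it is. Complex length is multiplied by $r$ on passing to an $r$th power. The hypothesis and \eqref{eq:cosh} therefore give
\begin{equation}\label{eq:match}
t(\gamma)\in t(\Gamma_2)\quad\text{whenever $\gamma\in\Gamma_1$ and $\ell_0(\gamma)<V^C$},
\end{equation}
and likewise with the indices exchanged. By Lemma \ref{lem:traces}(1), $k_1$ and $k_2$ are the same subfield $k$ of $F$. In particular, $B_1$ and $B_2$ ramify at the same archimedean places.

Suppose that a finite prime $\pp$ ramifies in $B_2$ but not in $B_1$. Proposition \ref{prop:degree}, applied to $M_2$, gives $\abs{\pp}\leq V^{O(1)}$. Proposition \ref{prop:split}, applied to $M_1$, then gives $\gamma\in\Gamma_1$ with $\ell_0(\gamma)<V^C$ and
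\[ X^2-t(\gamma)X+1=(X-\lambda)(X-\lambda^{-1}),\qquad \lambda\in k_\pp,\quad \lambda\neq\lambda^{-1}. \]
By \eqref{eq:match}, $t(\gamma)=t(\gamma')$ for some $\gamma'\in\Gamma_2$. If $x\in B_2^\times$ represents $\gamma'$, then $y=x^2/\nr(x)$ has norm $1$ and trace $t(\gamma)$. Thus $(y-\lambda)(y-\lambda^{-1})=0$ in the division algebra $(B_2)_\pp$, and $y$ is one of the scalars $\lambda^{\pm1}$. Taking norms gives $\lambda^2=1$, a contradiction.

By symmetry, $\Ram(B_1)=\Ram(B_2)$. Hence $B_1\cong B_2$ over $k$, and $M_1,M_2$ are commensurable.
\end{proof}

\begin{rmk}
To recover \eqref{eq:old}, apply Theorem \ref{thm:main} with $\max\{V,2\}$ in place of $V$. For surfaces we have $V>4\pi$, so one can take $c_1=1$ and $c_2=C$. For 3--manifolds one can take $c_3=e^{2C+C^2/4}$. Indeed, if $\log V<2$, then $\max\{V,2\}^C<e^{2C}$, while if $\log V\geq 2$, then
\[ C\log V\leq C^2/4+\log(V)^2\leq C^2/4+\log(V)^{\log(V)}. \]
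\end{rmk}

\begin{thebibliography}{99}

\bibitem{BGLS} M.~Belolipetsky, T.~Gelander, A.~Lubotzky, A.~Shalev, \emph{Counting arithmetic lattices and surfaces}, Ann. of Math. (2) \textbf{172} (2010), 2197--2221.

\bibitem{Borel} A.~Borel, \emph{Commensurability classes and volumes of hyperbolic 3--manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 1--33.

\bibitem{Breuillard} E.~Breuillard, \emph{A height gap theorem for finite subsets of $\GL_d(\overline{\Q})$ and nonamenable subgroups}, Ann. of Math. (2) \textbf{174} (2011), 1057--1110.

\bibitem{CS} D.~C.~Cantor, E.~G.~Straus, \emph{On a conjecture of D.~H.~Lehmer}, Acta Arith. \textbf{42} (1982), 97--100.

\bibitem{CHL} L.~Chen, S.~Hurtado, H.~Lee, \emph{A height gap in $\GL_d(\overline{\Q})$ and almost laws}, arXiv:2110.15404.

\bibitem{CF} T.~Chinburg, E.~Friedman, \emph{The smallest arithmetic hyperbolic three-orbifold}, Invent. Math. \textbf{86} (1986), 507--527.

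\bibitem{CHLR} T.~Chinburg, E.~Hamilton, D.~D.~Long, A.~W.~Reid, \emph{Geodesics and commensurability classes of arithmetic hyperbolic 3--manifolds}, Duke Math. J. \textbf{145} (2008), 25--44.

\bibitem{CL} M.~Chu, H.~Li, \emph{Small generators of cocompact arithmetic Fuchsian groups}, arXiv:1603.00926.

\bibitem{FHR} M.~Fraczyk, S.~Hurtado, J.~Raimbault, \emph{Topological complexity of arithmetic locally symmetric spaces}, arXiv:2202.13619.

\bibitem{KSV} M.~G.~Katz, M.~Schaps, U.~Vishne, \emph{Logarithmic growth of systole of arithmetic Riemann surfaces along congruence subgroups}, J. Differential Geom. \textbf{76} (2007), 399--422.

\bibitem{LMPT} B.~Linowitz, D.~B.~McReynolds, P.~Pollack, L.~Thompson, \emph{Counting and effective rigidity in algebra and geometry}, Invent. Math. \textbf{213} (2018), 697--758; arXiv:1407.2294.

\bibitem{MR} C.~Maclachlan, A.~W.~Reid, \emph{The arithmetic of hyperbolic 3--manifolds}, Graduate Texts in Mathematics \textbf{219}, Springer, 2003.

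\bibitem{NR} W.~D.~Neumann, A.~W.~Reid, \emph{Arithmetic of hyperbolic manifolds}, in Topology '90, de Gruyter, 1992, 273--310.

\bibitem{PR0} G.~Prasad, A.~S.~Rapinchuk, \emph{Existence of irreducible $\R$--regular elements in Zariski-dense subgroups}, Math. Res. Lett. \textbf{10} (2003), 21--32.

\bibitem{PR} G.~Prasad, A.~S.~Rapinchuk, \emph{Weakly commensurable arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 113--184.

\bibitem{Reid} A.~W.~Reid, \emph{Isospectrality and commensurability of arithmetic hyperbolic 2-- and 3--manifolds}, Duke Math. J. \textbf{65} (1992), 215--228.

\bibitem{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{Vigneras} M.-F.~Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. (2) \textbf{112} (1980), 21--32.

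\bibitem{Voight} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics \textbf{288}, Springer, 2021.

\end{thebibliography}

\end{document}
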